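\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\title{\bf Asymptotics of small Navier-Stokes flows in exterior domains:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Iftimie, Karch and Lacave states that a Navier-Stokes flow outside
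an obstacle in $\R^n$, with small initial velocity in the weak $L^n$-space, is
asymptotic for large times to a flow in the whole space. We give a short proof,
which is the same for all $n\geq2$. The exterior Stokes resolvent is an
orthogonal projection of the whole space resolvent. We deduce that the two Stokes
semigroups are asymptotic in operator norm, and the theorem follows by
subtracting two Duhamel formulas.
\end{abstract}

\section{Introduction}

\blfootnote{Mathematics Subject Classification: 35Q30, 76D05, 35B40.}

\subsection*{Large time behaviour of small solutions.}
The way in which a viscous incompressible flow decays is governed by the size of
its initial velocity at spatial infinity. For small data in $L^n(\R^n)$, the
nonlinear term eventually becomes negligible, see Kato \cite{Kato}. The weak
space $L^{n,\infty}(\R^n)$ also contains fields homogeneous of degree $-1$, and
for them convection and diffusion keep the same size at all times. Small
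solutions may then be asymptotically self-similar \cite{Planchon,Karch}, or they
may approach different profiles along different sequences of times \cite{CDW}.
Kozono \& Yamazaki \cite{KY} constructed global solutions with small
$L^{n,\infty}$ data in exterior domains, and one can ask whether the obstacle
changes this picture.

\subsection*{Lamb-Oseen vortex outside an obstacle.}
In the plane, every flow with integrable vorticity approaches a multiple of the
Lamb-Oseen vortex, as shown by Gallay \& Wayne \cite{GW}. For exterior flows with
small circulation at infinity, the same behaviour was established by Iftimie,
Karch \& Lacave \cite{ILK11} and by Gallay \& Maekawa \cite{GM}. The argument of
\cite{ILK11} is a forerunner of ours, since it treats the linear problem first
and rescales it so that the obstacle shrinks to a point. It deals with one
particular datum, the harmonic vector field of the domain, and combines the small
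obstacle limit of \cite{ILN} with local compactness and with an estimate of the
vorticity at infinity.

\subsection*{Comparison with the whole space.}
For general data there is no single profile to converge to. The point of view of
\cite{ILK} is to compare the problem in an exterior domain $\Om\subset\R^n$,
$n\geq2$,
\begin{equation}\label{nsext}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\quad \dive u=0,\quad
u|_{\partial\Om}=0,\quad u|_{t=0}=u_0,
\end{equation}
with the problem in $\R^n$,
\begin{equation}\label{nsfull}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla\widetilde\pi=0,\quad \dive v=0,\quad
v|_{t=0}=v_0,
\end{equation}
when the data are related as follows.

\begin{definition}[\cite{ILK}]\label{def:comp}
Two divergence free fields, $v_0$ on $\R^n$ and $u_0$ on $\Om$, the latter
tangent to $\partial\Om$, are {\rm comparable at infinity} if
$u_0-v_0|_\Om\in L^{q_0}(\Om)$ for some $q_0\in(1,n]$.
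\end{definition}

The main theorem of that paper, \cite[Thm.~3.2]{ILK}, asserts that if such data
are small in $L^{n,\infty}$, then
\begin{equation}\label{asymp}
\lim_{t\to\infty}t^{\frac12-\frac n{2p}}\|u(t)-v(t)\|_{L^p(\Om)}=0
\qquad\text{for every}\quad p\in(n,\infty).
\end{equation}
The proof in \cite{ILK} is the only one we know in this generality. It truncates
$v(t)$ near the obstacle and regards the result as an exterior flow driven by a
force. The contribution of this force is split into about a dozen integrals,
which are estimated with the help of decay bounds for $\nabla v$, $\Delta v$,
$\partial_tv$ and the pressure. A stability theorem then leads from truncated
data to general data.

\subsection*{Results of this work.}
We prove \eqref{asymp} under the same hypotheses, see Theorem~\ref{thm:main}. We
compare the two semigroups instead of the two solutions. Extended by zero, the
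exterior test fields form a subspace of the whole space test fields. The exterior
resolvent problem is therefore a Galerkin approximation of the whole space one,
and the error is just a distance to a subspace. One time-independent truncation
shows that this distance is small. The Weierstrass approximation theorem carries
the information from resolvents to semigroups, and the Riesz-Thorin theorem
carries it from $L^2$ to all the other exponents.

The convergence obtained in this way holds in operator norm, so it applies
directly to the initial velocity and to the nonlinear term. Consequently, we do
not truncate the data or the solutions, we estimate no pressure and no derivative
of $u$ or $v$, and we use neither compactness nor a separate stability theorem.
The only exterior estimates that we quote are the two classical bounds of
Proposition~\ref{prop:decay}. Both are used in \cite{ILK} too, and they are the
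bounds from which the small solutions are constructed. The extensions to large
data, which are derived in \cite{ILK} from the small data theorem, are not
discussed here.

Each of our tools has been used elsewhere. The projection argument is C\'ea's
lemma \cite{Cea}, and the passage from resolvents to other functions of an
operator is the argument of \cite[Thm.~VIII.20]{RS}. The fact that the Dirichlet
Laplacian does not feel obstacles of vanishing capacity goes back to Rauch \&
Taylor \cite{RT}; norm resolvent versions are given by Ann\'e \& Post \cite{AP}.
Cutting off a stream function is customary for small obstacles, see \cite{ILN}
and, for a cut-off with small Dirichlet integral, He \& Iftimie \cite{HI}. The
$\limsup$ argument which closes the nonlinear estimate is taken from \cite{BCK}
and \cite[Prop.~3.3]{ILK}. What we add is their combination into
Theorem~\ref{thm:lin}, and the reduction of \eqref{asymp} to that theorem.

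Section~\ref{sec:prelim} collects the standard facts on the Stokes semigroup and
on small solutions, and contains the truncation lemma. The linear and the
nonlinear theorems are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Throughout, $n\geq2$ and $\Om\subset\R^n$ is a smooth exterior domain whose
complement lies in the open ball $B_R=B(0,R)$. \emph{Functions on $\Om$ are
always extended by zero to $\R^n$.} We write $\|\cdot\|_p$ and
$\|\cdot\|_{n,\infty}$ for the norms of $L^p(\R^n)$ and $L^{n,\infty}(\R^n)$,
$\|\cdot\|_{q\to p}$ for the operator norm from $L^q(\R^n)$ to $L^p(\R^n)$, and
$(\cdot,\cdot)$ for the scalar product of $L^2(\R^n)$. The subscript $\sigma$
indicates fields which are divergence free and, in the case of $\Om$, tangent to
the boundary. The orthogonal projections of $L^2(\R^n)$ onto $L^2_\sigma(\Om)$
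and $L^2_\sigma(\R^n)$ are denoted by $\PP_\Om$ and $\PP$. Thus $\PP_\Om$ is the
restriction to $\Om$ followed by the usual Leray projector. For a matrix field we
set $(\dive F)_i=\sum_j\partial_jF_{ij}$.

Let $V$ and $V_\Om$ be the spaces of divergence free fields in $H^1(\R^n)$ and in
$H^1_0(\Om)$. Then $V_\Om$ is a closed subspace of $V$, and it contains every
element of $V$ which vanishes on $B_R$. For $t>0$ we equip $V$ with the scalar
product
\[
(\phi,\zeta)_{H_t}=(\phi,\zeta)+t\,(\nabla\phi,\nabla\zeta)
\]
and with the corresponding norm $\|\cdot\|_{H_t}$.

\subsection*{Stokes semigroup}
The Stokes operator $A=-\PP_\Om\Delta$, with domain $H^2(\Om)\cap V_\Om$, is
self-adjoint and nonnegative in $L^2_\sigma(\Om)$. We put
\[
S(t)=e^{-tA}\PP_\Om,\qquad S_0(t)=e^{t\Delta}\PP,\qquad D(t)=S(t)-S_0(t).
\]
These are self-adjoint operators on the same space $L^2(\R^n)$. As usual,
$S(t)\dive$ is defined by duality,
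\begin{equation}\label{dual}
(S(t)\dive F,f)=-(F,\nabla S(t)f),
\end{equation}
and likewise for $S_0(t)$ and $D(t)$. Since $S(t)f\in V_\Om$, the gradient in
\eqref{dual} is the same whether it is taken in $\Om$ or in $\R^n$.

\begin{proposition}\label{prop:decay}
There are constants $C=C(\Om,p,q)$ such that, for all $t>0$,
\begin{align}
\|S(t)\|_{q\to p}&\leq Ct^{\frac n{2p}-\frac n{2q}}
&&\text{if}\quad 1<q\leq p<\infty,\label{S1}\\
\|S(t)\dive\|_{q\to p}&\leq Ct^{-\frac12+\frac n{2p}-\frac n{2q}}
&&\text{if}\quad n\leq q\leq p<\infty.\label{S2}
\end{align}
The same bounds hold for $S_0(t)$, hence for $D(t)$.
\end{proposition}

For $S(t)$ we refer to Iwashita \cite{Iw} when $n\geq3$, to Dan \& Shibata
\cite{DS} when $n=2$, and to Maremonti \& Solonnikov \cite{MS}. Inequality
\eqref{S2} is the dual form of their estimate of $\nabla e^{-tA}$ from $L^{p'}$
to $L^{q'}$, valid for $1<p'\leq q'\leq n$. For $S_0(t)$ one uses the Young
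inequality and the boundedness of $\PP$ on $L^q$.

To handle weak $L^n$ data, let $1<q<n<p<\infty$ and $\|a\|_{n,\infty}=1$.
Integration of the distribution function gives
\[
\|a\mathbf 1_{\{|a|>t^{-1/2}\}}\|_q\leq Ct^{\frac n{2q}-\frac12},\qquad
\|a\mathbf 1_{\{|a|\leq t^{-1/2}\}}\|_p\leq Ct^{\frac n{2p}-\frac12}.
\]
Therefore, for every linear operator $K$ defined on $L^q+L^p$, every
$a\in L^{n,\infty}$ and every $t>0$,
\begin{equation}\label{weak}
t^{\frac12-\frac n{2p}}\|Ka\|_p\leq
C\Bigl(t^{\frac n{2q}-\frac n{2p}}\|K\|_{q\to p}+\|K\|_{p\to p}\Bigr)
\|a\|_{n,\infty}.
\end{equation}

\subsection*{Small solutions}
Problems \eqref{nsext} and \eqref{nsfull} are understood in the integral form
\begin{align}
u(t)&=S(t)u_0-\int_0^tS(t-s)\dive(u\otimes u)(s)\,ds,\label{duh-u}\\
v(t)&=S_0(t)v_0-\int_0^tS_0(t-s)\dive(v\otimes v)(s)\,ds.\label{duh-v}
\end{align}
One inequality will serve for all such integrals. Let $n<p<\infty$ and suppose
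that $\|K(t)\|_{n\to p}\leq m(t)\,t^{-1+\frac n{2p}}$. The H\"older inequality
and the substitution $s=t\tau$ give
\begin{equation}\label{bil}
t^{\frac12-\frac n{2p}}\Bigl\|\int_0^tK(t-s)(y\otimes z)(s)\,ds\Bigr\|_p
\leq\int_0^1k_p(\tau)\,m(t-t\tau)\,[y](t\tau)\,[z](t\tau)\,d\tau,
\end{equation}
where
\[
[y](s)=s^{\frac14}\|y(s)\|_{2n}\qquad\text{and}\qquad
k_p(\tau)=(1-\tau)^{-1+\frac n{2p}}\tau^{-\frac12}\in L^1(0,1).
\]
By \eqref{S2}, we may take $m$ constant when $K=S\dive$ or $K=S_0\dive$.

For $p=2n$, inequalities \eqref{S1} and \eqref{weak} bound the linear terms of
\eqref{duh-u}--\eqref{duh-v} in the norm $\sup_{t>0}[\,\cdot\,](t)$, and
\eqref{bil} bounds the bilinear terms. The contraction principle then provides
$\ep_0,C_0>0$, depending only on $\Om$, with the following property. If
$\|u_0\|_{n,\infty}$ and $\|v_0\|_{n,\infty}$ are at most $\ep\leq\ep_0$, then
\eqref{duh-u} and \eqref{duh-v} have unique global solutions such that
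\begin{equation}\label{small}
[u](t)\leq C_0\ep,\qquad [v](t)\leq C_0\ep\qquad\text{for all}\quad t>0.
\end{equation}
These are the small solutions considered in \cite{KY,ILK}.

\subsection*{Truncation of divergence free fields}
At the length scale $\sqrt t$ the obstacle is almost a point, and a point has
zero capacity when $n\geq2$. We need this fact in the following form.

\begin{lemma}\label{lem:cut}
There is a function $\delta(t)$, defined for large $t$ and tending to $0$ as
$t\to\infty$, such that every divergence free $\phi\in H^2(\R^n)$ satisfies
\[
\inf_{\zeta\in V_\Om}\|\phi-\zeta\|_{H_t}\leq\delta(t)\,\|(1-t\Delta)\phi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\rho=R/\sqrt t$ and $L=\log(1/\rho)$, with $t$ so large that $L\geq1$. After
a dilation by $\sqrt t$, it is enough to prove the following: if $\dive\phi=0$
and $\|(1-\Delta)\phi\|_2=1$, then some $\zeta\in V$ vanishes on $B_\rho$ and
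satisfies $\|\phi-\zeta\|_{H^1}\leq CL^{-\frac1{n+2}}$.

Let $b$ be the part of $\phi$ with frequencies $|\xi|\leq N$. It is smooth and
divergence free. By the Plancherel theorem and the Cauchy-Schwarz inequality,
\[
\|\phi-b\|_{H^1}\leq N^{-1},\qquad
\|b\|_\infty+\|\nabla b\|_\infty\leq CN^{\frac n2}.
\]
As in the Poincar\'e lemma, consider the skew-symmetric matrix
\[
\psi_{ij}(x)=\int_0^1s^{n-2}\bigl(b_i(sx)x_j-b_j(sx)x_i\bigr)\,ds .
\]
Since $\dive b=0$, we have
$\dive\psi(x)=\int_0^1\partial_s\bigl(s^{n-1}b(sx)\bigr)\,ds=b(x)$. Moreover,
$|\psi(x)|\leq CN^{\frac n2}|x|$ and $|\nabla\psi(x)|\leq CN^{\frac n2}$ for
$|x|\leq1$.

Fix a smooth $\eta:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$, and let $\chi(x)=\eta(\log|x|/\log\rho)$. Then $\chi=1$ on
$B_\rho$, $\chi=0$ outside $B_{\sqrt\rho}$, and
$|\nabla\chi|+|x||\nabla^2\chi|\leq C/(L|x|)$. The field
\[
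c=\dive(\chi\psi)=\chi b+\psi\nabla\chi
\]
equals $b$ on $B_\rho$, and it is divergence free because $\chi\psi$ is
skew-symmetric. From
$|c|+|\nabla c|\leq CN^{\frac n2}(\chi+|\nabla\chi|+|x||\nabla^2\chi|)$ and
$n\geq2$ we get
\[
\|c\|_{H^1}^2\leq CN^n\Bigl(\rho^{\frac n2}
+\frac1{L^2}\int_\rho^1r^{n-3}\,dr\Bigr)\leq\frac{CN^n}L .
\]
Hence $\zeta=b-c\in V$ vanishes on $B_\rho$ and
$\|\phi-\zeta\|_{H^1}\leq N^{-1}+CN^{\frac n2}L^{-\frac12}$. It remains to take
$N=L^{\frac1{n+2}}$.
\end{proof}

\section{Asymptotics for the Stokes semigroup and for small solutions}
\label{sec:main}

\subsection*{Statement of the results}
Our linear result is that the difference of the two semigroups decays faster than
the rates of Proposition~\ref{prop:decay}.

\begin{theorem}\label{thm:lin}
As $t\to\infty$, we have
\begin{align}
t^{\frac n{2q}-\frac n{2p}}\|D(t)\|_{q\to p}&\to0
&&\text{if}\quad 1<q\leq p<\infty,\label{D1}\\
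t^{\frac12+\frac n{2q}-\frac n{2p}}\|D(t)\dive\|_{q\to p}&\to0
&&\text{if}\quad n\leq q\leq p<\infty.\label{D2}
\end{align}
\end{theorem}

Before proving it, we deduce from it the theorem of Iftimie, Karch and Lacave.

\begin{theorem}\label{thm:main}
There is $\ep_1=\ep_1(\Om)>0$ such that the following holds. If
$u_0\in L^{n,\infty}_\sigma(\Om)$ and $v_0\in L^{n,\infty}_\sigma(\R^n)$ are
comparable at infinity and have $L^{n,\infty}$-norms at most $\ep_1$, then the
global small solutions $u$ of \eqref{nsext} and $v$ of \eqref{nsfull} satisfy
\[
\lim_{t\to\infty}t^{\frac12-\frac n{2p}}\|u(t)-v(t)\|_{L^p(\Om)}=0
\qquad\text{for every}\quad p\in(n,\infty).
\]
\end{theorem}

\begin{proof}
Let $\ep_1\leq\ep_0$ and $w=u-v$. For $n<p<\infty$ put
\[
\alpha=\frac12-\frac n{2p},\qquad
\ell_p=\limsup_{t\to\infty}t^\alpha\|w(t)\|_p .
\]
By \eqref{small}, the function $[w]$ is bounded, so
$\ell_{2n}=\limsup_{t\to\infty}[w](t)$ is finite. Subtracting \eqref{duh-v} from
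\eqref{duh-u}, we find
\begin{align*}
w(t)={}&S(t)(u_0-v_0)+D(t)v_0-\int_0^tD(t-s)\dive(v\otimes v)(s)\,ds\\
&-\int_0^tS(t-s)\dive(w\otimes u+v\otimes w)(s)\,ds
\ \equiv\ I_1+I_2+I_3+I_4 .
\end{align*}

{\it Estimate of $I_1$.} We have $I_1=S(t)a$ with
$a=\mathbf 1_\Om(u_0-v_0)\in L^{q_0}$, so \eqref{S1} gives
$t^\alpha\|I_1\|_p\leq Ct^{\frac12-\frac n{2q_0}}\|a\|_{q_0}$. This tends to $0$
if $q_0<n$. If $q_0=n$, the same inequality shows that the operators
$t^\alpha S(t):L^n\to L^p$ are uniformly bounded and tend to $0$ on the dense set
of compactly supported fields. In both cases $t^\alpha\|I_1\|_p\to0$.

\smallskip
{\it Estimate of $I_2$.} Inequality \eqref{weak} with $K=D(t)$ and \eqref{D1}
give $t^\alpha\|I_2\|_p\to0$.

\smallskip
{\it Estimate of $I_3$.} The function
$m(t)=t^{1-\frac n{2p}}\|D(t)\dive\|_{n\to p}$ is bounded by
Proposition~\ref{prop:decay} and tends to $0$ by \eqref{D2}. By \eqref{bil},
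\eqref{small} and dominated convergence,
\[
t^\alpha\|I_3\|_p\leq(C_0\ep_1)^2\int_0^1k_p(\tau)\,m(t-t\tau)\,d\tau\to0 .
\]

{\it Estimate of $I_4$.} By \eqref{bil} and \eqref{small},
\[
t^\alpha\|I_4\|_p\leq C\ep_1\int_0^1k_p(\tau)\,[w](t\tau)\,d\tau .
\]

Since $[w]$ is bounded, the Fatou lemma applies to the upper limit of the last
integral. The four estimates together give
\[
\ell_p\leq C_p\,\ep_1\,\ell_{2n}\qquad\text{for every}\quad p\in(n,\infty),
\]
where $C_p$ depends only on $\Om$ and $p$. Fix $\ep_1$ so that $C_{2n}\ep_1<1$.
The case $p=2n$ yields $\ell_{2n}=0$, and then $\ell_p=0$ for every
$p\in(n,\infty)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:lin}}

{\it Comparison of the resolvents.} Consider the operators
\[
J=(1+tA)^{-1}\PP_\Om,\qquad J_0=(1-t\Delta)^{-1}\PP,
\]
whose dependence on $t$ we do not display. They are self-adjoint on $L^2(\R^n)$,
with spectrum in $[0,1]$. For $f\in L^2(\R^n)$ we have $Jf\in V_\Om$ and
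$J_0f\in V$, and an integration by parts gives
\[
(Jf,\zeta)_{H_t}=(f,\zeta)\quad\text{for }\zeta\in V_\Om,\qquad
(J_0f,\zeta)_{H_t}=(f,\zeta)\quad\text{for }\zeta\in V .
\]
The choice $\zeta=J_0f$ in the second identity shows that
$\|J_0f\|_{H_t}\leq\|f\|_2$. Since $V_\Om\subset V$, the two identities also show
that $J_0f-Jf$ is $H_t$-orthogonal to $V_\Om$. In other words, $Jf$ is the
element of $V_\Om$ closest to $J_0f$. Lemma~\ref{lem:cut} with $\phi=J_0f$ now
gives
\begin{equation}\label{res}
\|(J-J_0)f\|_{H_t}\leq\delta(t)\|f\|_2 .
\end{equation}

{\it Comparison of the semigroups in $L^2$.} The function
$g(y)=y^{-1}e^{1-1/y}$, with $g(0)=0$, is continuous on $[0,1]$, and
$yg(y)=e^{-t\lambda}$ when $y=(1+t\lambda)^{-1}$. By the spectral theorem,
\[
S(t)=Jg(J),\qquad S_0(t)=J_0g(J_0).
\]
(On the kernel of $\PP_\Om$, respectively of $\PP$, both sides vanish.) By
\eqref{res} and a telescoping sum, $\|J^k-J_0^k\|_{2\to2}\leq k\delta(t)$ for
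every integer $k\geq0$. Hence, for every polynomial $Q$,
\[
\gamma(t)\equiv\|g(J)-g(J_0)\|_{2\to2}\leq2\max_{[0,1]}|g-Q|+C_Q\,\delta(t),
\]
and the Weierstrass theorem shows that $\gamma(t)\to0$ as $t\to\infty$. From
\[
D(t)=(J-J_0)\,g(J)+J_0\bigl(g(J)-g(J_0)\bigr)
\]
we obtain
$\|D(t)f\|_{H_t}\leq\bigl(\delta(t)\max_{[0,1]}g+\gamma(t)\bigr)\|f\|_2$. In view
of the definition of the $H_t$-norm and of the duality \eqref{dual}, it follows
that
\begin{equation}\label{L2}
\|D(t)\|_{2\to2}\to0\qquad\text{and}\qquad
t^{\frac12}\|D(t)\dive\|_{2\to2}\to0 .
\end{equation}

{\it Other exponents.} Given $1<q\leq p<\infty$, define $q_1$ and $p_1$ by
\[
\frac1q=\frac\theta2+\frac{1-\theta}{q_1},\qquad
\frac1p=\frac\theta2+\frac{1-\theta}{p_1},
\]
where $\theta>0$ is so small that $1<q_1\leq p_1<\infty$. The Riesz-Thorin
theorem gives
\[
t^{\frac n{2q}-\frac n{2p}}\|D(t)\|_{q\to p}\leq C\|D(t)\|_{2\to2}^{\theta}
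\Bigl(t^{\frac n{2q_1}-\frac n{2p_1}}\|D(t)\|_{q_1\to p_1}\Bigr)^{1-\theta}.
\]
The last factor is bounded by Proposition~\ref{prop:decay}, so \eqref{L2} implies
\eqref{D1}. If $q\geq n$, then $q\geq2$ and therefore $q_1\geq q\geq n$. Thus
\eqref{S2} is available for the pair $(q_1,p_1)$, and the same interpolation
gives
\[
t^{\frac12+\frac n{2q}-\frac n{2p}}\|D(t)\dive\|_{q\to p}
\leq C\bigl(t^{\frac12}\|D(t)\dive\|_{2\to2}\bigr)^\theta\to0 .
\]
This is \eqref{D2}, and Theorem~\ref{thm:lin} is proved. \qed

\begin{remark}
The argument above also avoids a delicate step of the original proof. In the
arXiv version of \cite{ILK}, the terms called $I_{33}$ and $I_{312}$ are
estimated by replacing $e^{-tA}\PP_\Om\Delta z$ with $-Ae^{-tA}\PP_\Om z$. This
is legitimate when $\PP_\Om z$ lies in the domain of $A$. For the fields $z$ in
question, $\PP_\Om z$ need not vanish on $\partial\Om$, so that step seems to
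require a further argument.
\end{remark}

\end{document}
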